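\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\la}{\lambda}
\newcommand{\Dom}{\operatorname{Dom}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\numberwithin{equation}{section}

\begin{document}
\title[The resolvent norm of generalised Airy operators]{The resolvent norm of generalised Airy operators: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the asymptotic formula of Arnal and Siegl for $\|(A-\la)^{-1}\|$ as $\la\to+\infty$, where $A=-\partial_x+W(x)$ acts in $L^2(\R)$ and $W\ge0$ is even, unbounded and eventually increasing. The resolvent kernel has rank one on a quadrant and is dominated by a convolution kernel elsewhere. This reduces the formula to the asymptotics of a scalar integral. The argument needs weaker assumptions on $W$ and also yields explicit two-sided bounds for every real $\la$.
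\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
A basic example of an operator with empty spectrum and a very large resolvent is the complex Airy operator $A_0=-\partial_x^2+ix$ in $L^2(\R)$, for which
\begin{equation}\label{eq:airy}
\|(A_0-\la)^{-1}\|=\sqrt{\tfrac\pi2}\,\la^{-\frac14}\exp\left(\tfrac43\la^{\frac32}\right)(1+o(1)),\quad\la\to+\infty.
\end{equation}
The order of growth in \eqref{eq:airy} was found by Martinet \cite{Ma}, see also \cite[Sec.~14.3]{He} and \cite[App.~B]{GHH}. The constant is due to Bordeaux Montrieux \cite[Cor.~1.4]{BM}, who solved a semi-classical Grushin problem. Sj\"ostrand and Vogel \cite{SV} analysed an equivalent model through tunnelling for a Witten complex.

The Fourier transform turns $A_0$ into the case $W(x)=x^2$ of the generalised Airy operator
\begin{equation*}
A=-\partial_x+W(x).
\end{equation*}
For a large class of even potentials, whose growth ranges from logarithmic to super-exponential, Arnal and Siegl \cite[Thm.~4.2]{AS} proved that
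\begin{equation}\label{eq:main.intro}
\|(A-\la)^{-1}\|=\sqrt\pi\,(W'(x_\la))^{-\frac12}\exp(2f_\la(x_\la))(1+o(1)),\quad\la\to+\infty,
\end{equation}
where $x_\la>0$ solves $W(x_\la)=\la$ and $f_\la(x)=\int_0^x(\la-W(t))\dd t$. To our knowledge, theirs is the only previous proof in this generality. It localises to small intervals around $\pm x_\la$, builds piecewise defined weights from those intervals and verifies Schur's test in six regions. A weighted Schur test also underlies the recent analogue for the Airy--Dirac operator in \cite{ANS}.

The purpose of this note is to show that \eqref{eq:main.intro} needs neither localisation nor weights. Let $\psi_\la$ equal $e^{f_\la}$ on $(0,+\infty)$ and $0$ elsewhere. The proof has two ingredients:
\begin{enumerate}[wide]
\item in Proposition~\ref{prop:bounds}, a pointwise inequality for the resolvent kernel gives
\begin{equation}\label{eq:bounds.intro}
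\|\psi_\la\|_{L^2}^2\le\|(A-\la)^{-1}\|\le\|\psi_\la\|_{L^2}^2+C\|\psi_\la\|_{L^1},\quad\la\in\R,
\end{equation}
with an explicit $C$ independent of $\la$; no derivative of $W$ is involved;
\item in Lemma~\ref{lem:laplace}, one application of dominated convergence evaluates both norms of $\psi_\la$; the square of the $L^2$ norm is the right-hand side of \eqref{eq:main.intro}, and the $L^1$ norm is smaller by a factor of order $e^{-f_\la(x_\la)}$.
\end{enumerate}
The three conditions on the size of $W'$ and $W''$ in \cite{AS} are replaced by one consequence of them, $W''=o((W')^{3/2})$.

Several of the ideas have precedents. The resolvent kernel, the rescaling in Lemma~\ref{lem:laplace} and, in a truncated form, the test function $\psi_\la$ are those of \cite{AS}. The lower bound in \eqref{eq:bounds.intro} is the usual necessity argument for weighted Hardy inequalities \cite{Mu}. A splitting of the resolvent into a rank-one operator and a remainder, constructed with cut-offs, results from the Grushin problem in \cite{BM}. Our bound for the remainder is the semigroup estimate of \cite{Ma}, \cite[App.~B]{GHH}, used on the half-lines instead of on $\R$. Finally, Lemma~\ref{lem:laplace} is a known type of Laplace asymptotics, and the use of the slow variation of $(W')^{-1/2}$ follows the theory of densities with Gaussian tails \cite{BKR}. The new point is the upper bound in \eqref{eq:bounds.intro}: cutting the kernel at the origin already gives the sharp constant. The proofs below rely on none of the cited results.

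Sections~\ref{sec:prelim} and~\ref{sec:assumptions} fix the notation and the hypotheses. The theorem is stated and proved in Section~\ref{sec:norm}. In Section~\ref{sec:remarks} we estimate the relative error in \eqref{eq:bounds.intro} and compare the argument with the semigroup bound.

\section{Notation and preliminaries}
\label{sec:prelim}
Throughout, $\R_+=(0,+\infty)$, $\chi_E$ is the indicator of $E$, and $\|\cdot\|$, $\|\cdot\|_1$ are the norms of $L^2(\R)$, $L^1(\R)$. We also write $\|\cdot\|$ for the operator norm on $L^2(\R)$. The symbol $\lesssim$ stands for an inequality up to a constant factor.

\subsection{Two kinds of kernels}
\label{ssec:kernels}
For $a,b\in L^2(\R)$, the integral operator with kernel $a(x)b(y)$ has norm $\|a\|\|b\|$, by the Cauchy--Schwarz inequality. For $h\in L^1(\R)$, the one with kernel $h(y-x)$ has norm at most $\|h\|_1$, by Young's inequality.

\subsection{The operator and its domain}
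For a locally bounded $W\ge0$, we define
\begin{equation}\label{eq:A}
A:=-\partial_x+W,\quad\Dom(A):=\{u\in L^2(\R):-u'+Wu\in L^2(\R)\}.
\end{equation}
Elements of $\Dom(A)$ are locally absolutely continuous. In \cite[Thm.~4.2]{AS} the domain is written as $W^{1,2}(\R)\cap\Dom(W)$, on the basis of \cite[App.~A]{AS2}. This description plays no part in our estimates; we verify it only for completeness.

\begin{lemma}\label{lem:domain}
Let $W\ge0$ be locally bounded and, for some $R>0$, of class $C^1$ with $|W'|\le\frac12W^2$ on $\{|x|\ge R\}$. Then $\Dom(A)=W^{1,2}(\R)\cap\Dom(W)$.
\end{lemma}
\begin{proof}
Let $u\in\Dom(A)$ and $v:=Au$, so that $(|u|^2)'=2W|u|^2-2\Re(v\bar u)$. Since $v\bar u$ is integrable and $|u|^2$ does not tend to $+\infty$, the function $W|u|^2$ is integrable on $\R_+$. It therefore tends to $0$ along a sequence $b_n\to+\infty$. For a.e.\ $|x|>R$,
\begin{equation*}
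(W|u|^2)'=(W'+2W^2)|u|^2-2W\Re(v\bar u)\ge\tfrac12|Wu|^2-|v|^2.
\end{equation*}
Integrate over $(-b_n,-R)$ and $(R,b_n)$, discard the non-positive boundary term at $-b_n$ and let $n\to\infty$. This gives $Wu\in L^2(\R)$, hence $u'=Wu-v\in L^2(\R)$. The other inclusion is obvious.
\end{proof}

\section{Assumptions}
\label{sec:assumptions}

\begin{assumption}\label{asm:W}
Let $x_0>0$ and let $W\in L^\infty_{\rm loc}(\R)\cap C^2(\R\setminus[-x_0,x_0])$ be such that
\begin{enumerate}[\upshape (i)]
\item\label{itm:even} $W$ is even and $W\ge0$ a.e.;
\item\label{itm:incr} $W'(x)>0$ for $x>x_0$, and $W(x)\to+\infty$ as $x\to+\infty$;
\item\label{itm:der} $W''(x)(W'(x))^{-\frac32}\to0$ as $x\to+\infty$.
\end{enumerate}
\end{assumption}

\begin{remark}\label{rmk:asm}
\begin{enumerate}[\upshape (i), wide]
\item In place of \ref{itm:der}, \cite[Asm.~3.1]{AS} requires that, for some $\nu\ge-1$ and all $x>x_0$,
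\begin{equation}\label{eq:AS}
W'(x)\lesssim W(x)x^\nu,\qquad|W''(x)|\lesssim W'(x)x^\nu,
\end{equation}
and that $x^\nu(W'(x))^{-1/2}\to0$ as $x\to+\infty$. Then $|W''|(W')^{-3/2}\lesssim x^\nu(W')^{-1/2}\to0$. Hence every potential admitted in \cite{AS} satisfies Assumption~\ref{asm:W}.
\item By l'H\^opital's rule, $(W')^{1/2}/W$ has the same limit at $+\infty$ as $\frac12W''(W')^{-3/2}$, namely $0$. Thus Lemma~\ref{lem:domain} applies under Assumption~\ref{asm:W}.
\end{enumerate}
\end{remark}

\begin{example}
Assumption~\ref{asm:W} holds for $\frac p2\log(1+x^2)$, $|x|^p$ and $e^{|x|^p}$ with $p>0$, which are the examples in \cite{AS}. It also holds for $\exp(e^{|x|})$, which violates \eqref{eq:AS} for every $\nu$.
\end{example}

\section{The norm of the resolvent operator}
\label{sec:norm}

\subsection{Statement of the result}
For all large $\la$, there is exactly one $x_\la>x_0$ with $W(x_\la)=\la$, and $x_\la\to+\infty$ as $\la\to+\infty$. For $\la\in\R$, put
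\begin{equation}\label{eq:defs}
f_\la(x):=\int_0^x(\la-W(t))\dd t,\qquad\psi_\la:=e^{f_\la}\chi_{\R_+},\qquad K:=\int_0^{x_0}W(t)\dd t.
\end{equation}
The function $f_\la$ is odd and $f_\la(x)/x\to-\infty$ as $x\to+\infty$, so $\psi_\la\in L^1(\R)\cap L^2(\R)$. For large $\la$ we have $W\le\la$ a.e.\ on $(0,x_\la)$, and hence
\begin{equation}\label{eq:height}
f_\la(x_\la)\ge f_\la(x_0)=\la x_0-K\to+\infty,\quad\la\to+\infty.
\end{equation}

By Remark~\ref{rmk:asm}, the following statement contains \cite[Thm.~4.2]{AS}.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{asm:W}, the operator $A$ in \eqref{eq:A} satisfies
\begin{equation}\label{eq:main}
\|(A-\la)^{-1}\|=\sqrt\pi\,(W'(x_\la))^{-\frac12}\exp(2f_\la(x_\la))(1+o(1)),\quad\la\to+\infty.
\end{equation}
\end{theorem}

\begin{example}
If $W(x)=|x|^p$, $p>0$, then $W'(x_\la)=p\la^{(p-1)/p}$ and $f_\la(x_\la)=\frac p{p+1}\la^{(p+1)/p}$. For $p=2$, formula \eqref{eq:main} becomes \eqref{eq:airy}.
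\end{example}

\subsection{Proof of Theorem~\ref{thm:main}}
Assumption~\ref{asm:W} is in force throughout this sub-section. We first compute the norms of $\psi_\la$.

\begin{lemma}\label{lem:laplace}
For each fixed $M>0$,
\begin{equation*}
\int_0^{+\infty}e^{Mf_\la(x)}\dd x=\sqrt{\frac{2\pi}M}\,(W'(x_\la))^{-\frac12}e^{Mf_\la(x_\la)}(1+o(1)),\quad\la\to+\infty.
\end{equation*}
\end{lemma}
\begin{proof}
Let $r:=(W')^{-1/2}$ on $(x_0,+\infty)$ and $\rho:=r(x_\la)$. Assumption~\ref{asm:W}~\ref{itm:der} says that $r'(x)\to0$ as $x\to+\infty$. Hence $\rho=o(x_\la)$ and, by the mean value theorem,
\begin{equation*}
\left|\frac{r(x_\la+\rho s)}\rho-1\right|\le|s|\sup_{x\ge x_\la/2}|r'(x)|\to0,\quad\la\to+\infty,
\end{equation*}
uniformly for $s$ in bounded sets. Define
\begin{equation*}
g_\la(s):=f_\la(x_\la)-f_\la(x_\la+\rho s),\quad s>-x_\la/\rho.
\end{equation*}
Then $g_\la(0)=g_\la'(0)=0$ and $g_\la''(s)=\rho^2/r(x_\la+\rho s)^2\to1$ uniformly on bounded sets. Therefore $g_\la'(s)\to s$ and $g_\la(s)\to s^2/2$ for every $s\in\R$.

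Take $\la$ so large that $g_\la'(1)\ge\frac12$, $g_\la'(-1)\le-\frac12$, $x_\la-\rho>x_0$ and $W(x_\la-\rho)\ge\|W\|_{L^\infty(0,x_0)}$. By Assumption~\ref{asm:W}~\ref{itm:incr}, the derivative $g_\la'(s)=\rho(W(x_\la+\rho s)-\la)$ increases on $[-1,+\infty)$ and is a.e.\ at most $g_\la'(-1)$ on $(-x_\la/\rho,-1)$. Consequently $g_\la\ge0$ on $[-1,1]$ and
\begin{equation*}
g_\la(s)\ge\tfrac12(|s|-1),\quad s>-x_\la/\rho.
\end{equation*}
Dominated convergence now gives
\begin{equation*}
\frac{e^{-Mf_\la(x_\la)}}\rho\int_0^{+\infty}e^{Mf_\la(x)}\dd x=\int_{-x_\la/\rho}^{+\infty}e^{-Mg_\la(s)}\dd s\to\int_\R e^{-Ms^2/2}\dd s=\sqrt{\frac{2\pi}M}.\qedhere
\end{equation*}
\end{proof}

\subsubsection{The upper and lower bounds}
Let $k_\la(x,y):=e^{f_\la(y)-f_\la(x)}$ for $x<y$ and $k_\la(x,y):=0$ otherwise. The corresponding integral operator is
\begin{equation}\label{eq:T}
(T_\la v)(x):=e^{-f_\la(x)}\int_x^{+\infty}e^{f_\la(y)}v(y)\dd y,\quad v\in L^2(\R),
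\end{equation}
where the integral converges because $\psi_\la\in L^2(\R)$.

\begin{proposition}\label{prop:bounds}
For every $\la\in\R$, the operator $T_\la$ is bounded on $L^2(\R)$ and
\begin{equation}\label{eq:bounds}
\|\psi_\la\|^2\le\|T_\la\|\le\|\psi_\la\|^2+e^K\|\psi_\la\|_1.
\end{equation}
\end{proposition}
\begin{proof}
We claim that, for all $x,y\in\R$,
\begin{equation}\label{eq:kernel}
0\le k_\la(x,y)-\psi_\la(-x)\psi_\la(y)\le e^K\psi_\la(y-x).
\end{equation}
If $x\ge y$, every term vanishes. If $x<0<y$, the difference in the middle vanishes, since $f_\la$ is odd. If $0\le x<y$, then $\psi_\la(-x)=0$ and the claim reads
\begin{equation}\label{eq:subadd}
f_\la(y)-f_\la(x)-f_\la(y-x)=\int_0^{y-x}\big(W(t)-W(t+x)\big)\dd t\le K.
\end{equation}
This is true because the integrand is non-positive for $t>x_0$ and a.e.\ at most $W(t)$ for $t<x_0$. The remaining case $x<y\le0$ reduces to the previous one, as each term of \eqref{eq:kernel} is invariant under $(x,y)\mapsto(-y,-x)$.

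Since $k_\la\ge0$, the right inequality in \eqref{eq:kernel} and Sub-section~\ref{ssec:kernels} give the upper bound in \eqref{eq:bounds}. The left inequality gives $(T_\la\psi_\la)(x)\ge\|\psi_\la\|^2\psi_\la(-x)$. Thus $\|T_\la\psi_\la\|\ge\|\psi_\la\|^3$, which is the lower bound.
\end{proof}

\subsubsection{The theorem's proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\la\in\R$ and $v\in L^2(\R)$. The function $u:=T_\la v\in L^2(\R)$ is locally absolutely continuous, and differentiating \eqref{eq:T} shows that $-u'+(W-\la)u=v$. So $u\in\Dom(A)$ and $(A-\la)u=v$. The solutions of the homogeneous equation are the multiples of $e^{-f_\la}\notin L^2(\R)$, so $A-\la$ is injective. Hence $(A-\la)^{-1}=T_\la$.

By Lemma~\ref{lem:laplace} with $M=2$ and $M=1$, as $\la\to+\infty$,
\begin{equation*}
\|\psi_\la\|^2=\sqrt\pi\,(W'(x_\la))^{-\frac12}e^{2f_\la(x_\la)}(1+o(1)),\qquad\frac{\|\psi_\la\|_1}{\|\psi_\la\|^2}=\sqrt2\,e^{-f_\la(x_\la)}(1+o(1)).
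\end{equation*}
The quotient tends to $0$ by \eqref{eq:height}, and \eqref{eq:main} follows from \eqref{eq:bounds}.
\end{proof}

\section{Further remarks}
\label{sec:remarks}

\subsection{An explicit error bound without smoothness}
Proposition~\ref{prop:bounds} and the identity $(A-\la)^{-1}=T_\la$ use only that $W$ is even, non-negative, locally bounded, non-decreasing on $(x_0,+\infty)$ and unbounded; here $x_0=0$, and so $K=0$, is allowed. Under these conditions alone, with $m_\la:=\max_{x\ge0}f_\la(x)$, we have
\begin{equation}\label{eq:explicit}
1\le\frac{\|(A-\la)^{-1}\|}{\int_0^{+\infty}e^{2f_\la(x)}\dd x}\le1+2e^{2K-m_\la},\quad\la\in\R.
\end{equation}
Indeed, for $a,h\ge0$, the reasoning used for \eqref{eq:subadd} gives
\begin{equation*}
f_\la(a+2h)-2f_\la(a+h)+f_\la(a)=\int_a^{a+h}\big(W(t)-W(t+h)\big)\dd t\le K.
\end{equation*}
Choose $z\ge0$ with $f_\la(z)=m_\la$. It follows that $f_\la(x)+m_\la\le2f_\la(\frac{x+z}2)+K$ for all $x\ge0$. Exponentiating and integrating over $\R_+$, we get $e^{m_\la}\|\psi_\la\|_1\le2e^K\|\psi_\la\|^2$, and \eqref{eq:explicit} follows from \eqref{eq:bounds}.

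For the complex Airy operator and every $\la>0$, this means that
\begin{equation*}
\|(A_0-\la)^{-1}\|=(1+\theta_\la)\int_0^{+\infty}e^{2\la x-\frac23x^3}\dd x,\qquad0\le\theta_\la\le2\exp\left(-\tfrac23\la^{\frac32}\right).
\end{equation*}

\subsection{Comparison with the semigroup bound}
Suppose in addition that $W$ is non-decreasing on all of $\R_+$. For $t>0$, the maximum of $k_\la(x,x+t)$ over $x\in\R$ is attained at $x=-t/2$ and equals $e^{2f_\la(t/2)}$. This is $e^{\la t}\|e^{-tA}\|$, cf.~\cite[Thm.~5.1]{AS}. Dominating the whole kernel by a convolution kernel therefore gives only
\begin{equation*}
\|(A-\la)^{-1}\|\le\int_0^{+\infty}e^{2f_\la(t/2)}\dd t=2\|\psi_\la\|^2,
\end{equation*}
which explains why the constant $\sqrt{2\pi}$ in \cite[Prop.~B.1]{GHH} is twice that in \eqref{eq:airy}. The factor $2$ is lost on the quadrant $x<0<y$, where \eqref{eq:kernel} keeps the exact rank-one kernel.

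\end{document}
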